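# A short proof of the Ghosal–Lin theorem on Lyapunov exponents of the stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal and Lin computed all positive moment Lyapunov exponents of the one-dimensional stochastic heat equation, and the upper tail rate function of the KPZ equation, for general initial data. Their proof rests on tail estimates from the KPZ line ensemble and on the Fredholm determinant analysis of Das and Tsai. We give a short proof, under weaker hypotheses, that uses neither. Jensen's inequality and the convexity of a Gaussian kernel show how the exponent depends on the initial data. It then suffices to compute the $p$-th moment for one initial condition, which we do exactly using the invariance of Brownian motion.

## 1. Introduction

Let $\xi$ be space-time white noise, and let $Z^f$ solve
$$\partial_tZ=\tfrac12\partial_{xx}Z+\xi Z,\qquad Z(0,\cdot)=e^{f}.$$
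Then $\log Z^f$ is the Cole–Hopf solution of the KPZ equation. The initial data may depend on the time of observation. Thus we consider a family $(f_t)_{t>0}$ of measurable real functions, possibly random and independent of $\xi$. Put
$$w_t(x)=e^{f_t(x)-x^2/2t}.$$
We assume the following for some $t_0\ge2$.

**(H1) Growth.** For each $p>0$ there are $C<\infty$ and $\alpha\in(0,1)$ such that $\mathbb E e^{pf_t(x)}\le C(e^{C|x|}+e^{\alpha px^2/2t})$ for all $x\in\mathbb R$ and $t\ge t_0$.

**(H2) Local oscillation.** There are $c>0$, $\beta\in(0,1)$ and cells $\Delta_n=[\theta_n,\theta_{n+1}]$, $n\in\mathbb Z$, with $\theta_0=0$ and $c(1+|n|)^{-\beta}\le|\Delta_n|\le1$, such that $D_{t,n}=\sup_{x\in\Delta_n}|f_t(x)-f_t(\theta_n)|$ satisfies
$$\sup_{t\ge t_0,\,n\in\mathbb Z}\mathbb E e^{\lambda D_{t,n}}<\infty\quad\text{for every }\lambda>0.$$

**(H3) Limit.** For each $p>0$ the limit
$$g(p)=\lim_{t\to\infty}\frac1t\log\sup_x\mathbb E\,w_t(x)^p$$
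exists in $[0,\infty)$. We set $g(0)=0$.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) For every $p>0$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb E\,Z^{f_t}(t,0)^p=\frac{p^3-p}{24}+g(p).$$

*(b) If $g\in C^1(0,\infty)$, then for every $s\in\mathbb R$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb P\Big(\log Z^{f_t}(t,0)+\frac t{24}\ge st\Big)=-I(s),\qquad I(s)=\max_{p\ge0}\Big\{sp-\frac{p^3}{24}-g(p)\Big\}.$$

This contains the main theorem of Ghosal and Lin [GL, Theorem 1.11]. Conditions (H1) and (H3) are part of the definition of their class **Hyp**. Their pseudo-stationarity condition, a uniform bound $\mathbb P(D_{t,n}\ge s)\le e^{-Cs^{1+\delta}}$ for large $s$ on such a grid, implies (H2). Their second coherence condition is not needed. Section 7 treats their two applications, to deterministic and to Brownian data.

### Previous results

For integer $p$, the exponent $(p^3-p)/24$ was proved by X. Chen [C] for bounded positive data and by Corwin and Ghosal [CG] for Dirac data. Das and Tsai [DT] obtained all real $p>0$ for Dirac data by analysing the Fredholm determinant formula of [ACQ].

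Ghosal and Lin transferred the Das–Tsai theorem to general data. They used the spatial tail bounds of Corwin, Ghosal and Hammond [CGH], which come from the KPZ line ensemble, and gave separate upper bound arguments for $p\le1$ and $p>1$. Theirs is the only proof of the full theorem that I know.

Two later works overlap with it. Ganguly and Hegde [GH] obtain sharp upper tails for a class of general data, also through the line ensemble. Baudoin, Chen, Chen and Kjærsgaard [BCCK], adapting moment comparisons of Berger, Chong and Lacoin [BCL], show on general spaces that for $p\ge1$ the exponents exist and agree for all bounded nonnegative nonzero data. They do not find the exact values.

### What is new

1. Lemma 2 compares the moments of the fundamental solution with those of its local averages, up to constants independent of $t$, for every $p>0$. It replaces the line ensemble estimates, and no modulus of continuity of the solution is needed.
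2. Proposition 4 proves the exact identity $\mathbb E\,Z^{B-p|\cdot|/2}(t,0)^p=e^{(p^3-p)t/24}$ directly in the continuum. It replaces the Das–Tsai theorem, whose exponent comes out as a by-product. A reader who accepts that theorem, as [GL] do, can skip Section 5.
3. Section 7 corrects the rate function in [GL, Theorem 1.3(b)] for certain Brownian data with unequal diffusion coefficients.

The conditioning step in Lemma 2 is in the spirit of [BCL, BCCK]. Proposition 4 is the continuum analogue of an identity of Rains [R] and Emrah, Janjigian and Seppäläinen [EJS], which Landon and Sosoe extended to lattice polymers and particle systems [LS1, LS2]. The exponential tilt is borrowed from [EJS]. The lattice polymer proof uses independent increments in both coordinate directions, which we replace by a three-point relation. Stationary models were used earlier to compute polymer large deviations in [GS, J].

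## 2. Standard facts

Let $\rho_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. We use four facts about the equation. None concerns large-time behaviour.

**(F1) Green's function** [AJRS, §2]. The solution $\mathcal Z(s,y;t,x)$ at $(t,x)$, started from a Dirac mass at $(s,y)$, has a continuous, strictly positive version on $\{s<t\}$. It depends only on the noise during $[s,t]$ and commutes with translations and spatial reflection of the noise. For $s<r<t$,
$$\mathcal Z(s,y;t,x)=\int\mathcal Z(s,y;r,z)\,\mathcal Z(r,z;t,x)\,dz,\qquad Z^f(t,x)=\int\mathcal Z(0,y;t,x)e^{f(y)}dy.$$

**(F2) Shear invariance** [ACQ, Proposition 1.4; AJRS, §2]. The ratio $A(s,y;t,x)=\mathcal Z(s,y;t,x)/\rho_{t-s}(x-y)$ has mean one, and its law depends only on $t-s$. The process $A_t(y):=A(0,y;t,0)$ is stationary in $y$.

**(F3) Finite moments.** For fixed $t>0$, $\mathbb E A_t(0)^q<\infty$ for all real $q$. See [CD] for $q>0$ and [M] for $q<0$.

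**(F4) Invariance of Brownian motion** [BG; GQ, Theorem 2.1]. Let $B$ be a standard two-sided Brownian motion independent of $\xi$. Then $\log Z^B(t,\cdot)-\log Z^B(t,0)$ has the law of $B$.

Negative moments and (F4) are used only in Section 5.

For every $p>0$ write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, and put $m_p(t)=\|A_t(0)\|_p$. With $\gamma=\min(p,1)$ we have $\|\sum X_n\|_p^\gamma\le\sum\|X_n\|_p^\gamma$. Hölder's inequality $\|XY\|_p\le\|X\|_r\|Y\|_{r'}$ holds for all positive exponents with $1/p=1/r+1/r'$. The symbol $\asymp$ denotes two-sided bounds with constants depending only on $p$.

## 3. Local averaging preserves moments

**Lemma 2.** *Let $p>0$ and $t\ge2$. For every probability measure $\nu$ on an interval $[a,a+1]$,*
$$\Big\|\int A_t\,d\nu\Big\|_p\asymp m_p(t).$$

*Proof.* We first remove the noise in the time interval $[0,1]$. Put $\tau=1-1/t$. Since $\rho_1(y-x)\rho_{t-1}(y)/\rho_t(x)=\rho_\tau(y-\tau x)$, (F1) gives
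$$A_t(x)=\int A(0,x;1,y)\,A(1,y;t,0)\,\rho_\tau(y-\tau x)\,dy.$$
Define
$$V(x)=\int A(1,y;t,0)\,\rho_\tau(y-\tau x)\,dy,$$
which is positive and has mean one.

Condition on the noise after time $1$. The ratio $\int A_t\,d\nu\big/\int V\,d\nu$ is then an average of the variables $A(0,x;1,y)$ against a fixed probability measure in $(x,y)$. These variables are independent of the conditioning, and each has the law of $A_1(0)$. Apply Jensen's inequality once to the expectation and once to the average. It shows that the conditional $p$-th moment of the ratio lies between $1$ and $\mathbb E A_1(0)^p$, whether $u\mapsto u^p$ is convex or concave. Hence
$$\Big\|\int A_t\,d\nu\Big\|_p\asymp\Big\|\int V\,d\nu\Big\|_p,\qquad\text{and in particular}\quad\|V(x)\|_p\asymp m_p(t)\ \text{ for all }x.\tag{1}$$

Let $\bar x$ be the mean of $\nu$. Since $\tau\le1$, the function $x\mapsto e^{(x-\bar x)^2/2}\rho_\tau(y-\tau x)$ is the exponential of a convex quadratic. Therefore $\Psi(x)=e^{(x-\bar x)^2/2}V(x)$ is convex, and
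$$\Psi(\bar x)\le\int\Psi\,d\nu\le\Psi(a)+\Psi(a+1).$$
On $[a,a+1]$ we have $V\le\Psi\le e^{1/2}V$, so
$$e^{-1/2}V(\bar x)\le\int V\,d\nu\le e^{1/2}\big(V(a)+V(a+1)\big).$$
Take $\|\cdot\|_p$ and use (1). ∎

## 4. Dependence on the initial data

**Proposition 3.** *Under (H1)–(H3), for every $p>0$,*
$$\lim_{t\to\infty}\frac1t\log\frac{\mathbb E\,Z^{f_t}(t,0)^p}{\mathbb E A_t(0)^p}=g(p).$$

*Proof.* Fix $0<q<p<r$ and let $t\ge t_0$. Constants below do not depend on $t$, $n$ or $x$. We have
$$\sqrt{2\pi t}\;Z^{f_t}(t,0)=\sum_n\int_{\Delta_n}A_t(x)w_t(x)\,dx.$$
Put $W_n=\int_{\Delta_n}w_t(x)\,dx$. Lemma 2, applied conditionally on $f_t$, shows that the $n$-th term has $\|\cdot\|_p\asymp m_p(t)\|W_n\|_p$. Thus, with $\gamma=\min(p,1)$,
$$c\,\sup_n\|W_n\|_p\le\frac{\sqrt t\,\|Z^{f_t}(t,0)\|_p}{m_p(t)}\le C\Big(\sum_n\|W_n\|_p^\gamma\Big)^{1/\gamma}.\tag{2}$$

The outer terms involve only the initial data. We estimate them by Laplace's method, using three observations.

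First, for $x,y\in\Delta_n$ we have $|\log w_t(x)-\log w_t(y)|\le2D_{t,n}+|x|/t+1$. Hölder's inequality and (H2) give
$$c\,|\Delta_n|\,e^{-|x|/t}\|w_t(x)\|_q\le\|W_n\|_p\le C\,e^{|x|/t}\|w_t(x)\|_r\qquad(x\in\Delta_n).\tag{3}$$

Second, (H1) gives $\|w_t(x)\|_r\le Ce^{C|x|-cx^2/t}$. So for a large constant $R$,
$$\|w_t(x)\|_q\le\|w_t(x)\|_r\le e^{-2|x|}\qquad(|x|\ge Rt).\tag{4}$$

Third, (H2) gives $|\theta_n|\ge c|n|^{1-\beta}$. So only polynomially many cells (in $t$) meet $[-Rt,Rt]$, and their lengths are at least an inverse polynomial in $t$. Also $\sum_ne^{-\gamma|\theta_n|}<\infty$.

*Upper bound.* Apply (3) at $x=\theta_n$. By (4), the terms with $|\theta_n|\ge Rt$ contribute $O(1)$ to the sum in (2). The remaining terms are polynomially many, and by (H3) they satisfy $\|W_n\|_p\le e^{tg(r)/r+o(t)}$ uniformly. Since $g(r)\ge0$, the right side of (2) is at most $e^{tg(r)/r+o(t)}$.

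*Lower bound.* By (H3), choose $x_t$ with $\|w_t(x_t)\|_q=e^{tg(q)/q+o(t)}$. Since $g(q)\ge0$, (4) forces $|x_t|<Rt$ for large $t$. Applying (3) at $x_t$ shows that the left side of (2) is at least $e^{tg(q)/q-o(t)}$.

Finally, $g$ is a finite limit of suprema of the convex functions $p\mapsto t^{-1}\log\mathbb E\,w_t(x)^p$. It is therefore convex and continuous on $(0,\infty)$. Let $q\uparrow p$ and $r\downarrow p$. ∎

**Brownian data.** Let
$$f_t(x)=f(x)=\sigma_\pm B(x)+a_\pm|x|\qquad(\pm x\ge0).\tag{5}$$
Then $\mathbb E e^{pf(x)}=\exp\{p(p\sigma_\pm^2/2+a_\pm)|x|\}$, so (H1) holds. Condition (H2) holds with $\theta_n=n$, by the Gaussian tail of the Brownian maximum. Maximizing a quadratic on each half-line gives (H3), with
$$g=\max(g_+,g_-),\qquad g_\pm(p)=\frac p2\max\Big(\frac{p\sigma_\pm^2}2+a_\pm,\,0\Big)^2.\tag{6}$$
In particular, for $f=B-p|\cdot|/2$ the function $g$ vanishes at $p$.

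## 5. One exact moment

**Proposition 4.** *For all $p,t>0$,*
$$\mathbb E\,Z^{B-p|\cdot|/2}(t,0)^p=e^{(p^3-p)t/24}.$$

*Proof.* The time $t$ is fixed throughout. For a continuous function $\phi$ with $|\phi(y)|\le K|y|$, put
$$H[\phi]=\log Z^{B+\phi}(t,0)=\log\int A_t(y)e^{B(y)+\phi(y)}\rho_t(y)\,dy.$$
For $|q|\ge1$, Jensen's inequality and (F3) give
$$\mathbb E e^{qH[\phi]}\le\mathbb E A_t(0)^q\int e^{(q^2/2+|q|K)|y|}\rho_t(y)\,dy<\infty.$$
Since $H[-K|\cdot|]\le H[\phi]\le H[K|\cdot|]$, we obtain the following, the second part by dominated convergence.

> (∗) For fixed $K$, all the $|H[\phi]|$ are bounded by one random variable with finite exponential moments of every order. Moreover, $H[\phi]$ is almost surely continuous under pointwise convergence of such $\phi$.

Let $\phi_{a,b}(y)$ equal $ay$ for $y\le0$ and $by$ for $y\ge0$. Define
$$H_{a,b}=H[\phi_{a,b}],\qquad F(a,b)=\log\mathbb E e^{(a-b)H_{a,b}}.$$
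We must compute $F(p/2,-p/2)$.

*Step 1: a three-point relation.* We claim that for all real $a,b$,
$$F(0,a)+F(a,b)+F(b,0)=0.\tag{7}$$
For $L>0$ consider the linear functional
$$\ell(u)=a\big(u(0)-u(-L)\big)+b\big(u(L)-u(0)\big),$$
and write $J_f(x)=\log Z^f(t,x)-f(x)$. Since $\ell$ depends only on increments, (F4) gives
$$\mathbb E\big[e^{\ell(B)}e^{\ell(J_B)}\big]=\mathbb E e^{\ell(B)}.$$
By the Cameron–Martin theorem, the weight $e^{\ell(B)}/\mathbb E e^{\ell(B)}$ turns $B$ into $f=B+\psi_L$. Here $\psi_L$ is continuous, vanishes at $0$, and has slopes $0,a,b,0$ on the four intervals cut out by $-L,0,L$. Hence
$$\mathbb E\exp\big\{-aJ_f(-L)+(a-b)J_f(0)+bJ_f(L)\big\}=1.\tag{8}$$

We let $L\to\infty$. Denote by $T_x$ the measure-preserving shift
$$(\xi,B)\mapsto\big(\xi(\cdot,x+\cdot),\,B(x+\cdot)-B(x)\big).$$
By (F1), $J_f(x)=H[\psi_L(x+\cdot)-\psi_L(x)]\circ T_x$. For $x=-L,0,L$, the function in brackets agrees on $[-L,L]$ with $\phi_{0,a}$, $\phi_{a,b}$, $\phi_{b,0}$ respectively. By (∗), the difference between $(J_f(-L),J_f(0),J_f(L))$ and
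$$\big(H_{0,a}\circ T_{-L},\ H_{a,b},\ H_{b,0}\circ T_L\big)$$
tends to zero in probability.

This last triple converges in law to a triple with the same marginals and independent coordinates. Indeed, any function of $(\xi,B)$ can be approximated in probability by functions of $\xi$ and the increments of $B$ over a bounded spatial interval. The translates of three such local functions by $-L,0,L$ are independent for large $L$.

By (∗) and Hölder's inequality, the exponential in (8) has bounded second moment as $L\to\infty$. We may therefore pass to the limit in (8). The expectation factorizes, which gives (7).

*Step 2: solving the relation.* Put $\Phi(a)=F(a,0)$. Since $F(a,a)=0$, taking $b=a$ in (7) gives $F(0,a)=-\Phi(a)$. So (7) says that
$$F(a,b)=\Phi(a)-\Phi(b).$$
By (∗), $\mathbb E e^{(a-b)H_{a,b}}=1+(a-b)\,\mathbb EH_{b,b}+o(a-b)$ as $a\to b$. Thus $\Phi$ is differentiable, with $\Phi'(b)=\mathbb EH_{b,b}$.

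Completing the square gives $e^{by}\rho_t(y)=e^{b^2t/2}\rho_t(y-bt)$, and so
$$H_{b,b}=\frac{b^2t}2+B(bt)+\log\int A_t(y+bt)\,e^{B(y+bt)-B(bt)}\rho_t(y)\,dy.$$
By (F2), the last term has the law of $H_{0,0}$. Hence $\Phi'(b)=\kappa+b^2t/2$, where $\kappa=\mathbb EH_{0,0}$, and
$$F(p/2,-p/2)=\int_{-p/2}^{p/2}\Big(\kappa+\frac{b^2t}2\Big)db=\kappa p+\frac{p^3t}{24}.$$
At $p=1$ the left side is zero, because $\mathbb EA_t(y)=\mathbb E e^{B(y)-|y|/2}=1$. Therefore $\kappa=-t/24$. ∎

## 6. Proof of Theorem 1

**(a)** Fix $p>0$. Apply Proposition 3 to the data $B-p|\cdot|/2$, for which $g(p)=0$. By Proposition 4,
$$\lim_{t\to\infty}\frac1t\log\mathbb EA_t(0)^p=\frac{p^3-p}{24}.$$
This is the Das–Tsai exponent. Applying Proposition 3 to the given data $(f_t)$ now proves (a).

**(b)** This is the usual Gärtner–Ellis argument. Put $X_t=\log Z^{f_t}(t,0)+t/24$ and $h(p)=p^3/24+g(p)$. By (a), $t^{-1}\log\mathbb E e^{pX_t}\to h(p)$ for all $p\ge0$.

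Jensen's inequality gives $0\le g(p)\le pg(1)$ for $p\le1$. So $h$ is continuous at $0$, and $\zeta=g'(0+)$ lies in $[0,\infty)$. Since $g$ is convex and $C^1$, $h'$ is a continuous increasing bijection from $(0,\infty)$ to $(\zeta,\infty)$. Let $p$ solve $h'(p)=s$ if $s>\zeta$, and let $p=0$ otherwise. Then $I(s)=sp-h(p)$, and Markov's inequality gives
$$\limsup_{t\to\infty}t^{-1}\log\mathbb P(X_t\ge st)\le-I(s).$$

For the lower bound take $q>p$, put $v=h'(q)>s$, and let $0<\varepsilon<v-s$. Define $d\mathbb Q_t=e^{qX_t}d\mathbb P/\mathbb E e^{qX_t}$. For $0<\lambda<q$, Markov's inequality gives
$$\limsup_{t\to\infty}\frac1t\log\mathbb Q_t\big(\pm(X_t/t-v)\ge\varepsilon\big)\le h(q\pm\lambda)-h(q)\mp\lambda v-\lambda\varepsilon.$$
The right side is negative for small $\lambda$, so $\mathbb Q_t(|X_t/t-v|<\varepsilon)\to1$. Consequently
$$\mathbb P(X_t\ge st)\ge(1-o(1))\,e^{-q(v+\varepsilon)t}\,\mathbb E e^{qX_t}.$$
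Letting $\varepsilon\downarrow0$ gives $\liminf_{t\to\infty} t^{-1}\log\mathbb P(X_t\ge st)\ge h(q)-qh'(q)$. The right side tends to $-I(s)$ as $q\downarrow p$. ∎

## 7. The two applications

### Deterministic data

Suppose that $f(x)\le c_1+c_2|x|^\delta$ with $0<\delta<1$, and that $f$ has uniformly bounded oscillation on intervals of some fixed length. Then (H1) holds, and (H2) holds with $\theta_n=n$. For every $\varepsilon>0$ we have $f(x)\le C_\varepsilon+\varepsilon|x|$, so
$$f(0)\le\sup_x\{f(x)-x^2/2t\}\le C_\varepsilon+\varepsilon^2t/2.$$
Thus $g=0$. The exponent is $(p^3-p)/24$, and $I(s)=\frac{4\sqrt2}3s^{3/2}$ for $s>0$. This is [GL, Theorem 1.1].

### Brownian data

For the data (5), Theorem 1(a) and (6) give [GL, Theorem 1.3(a)]. Whenever $g$ is $C^1$, Theorem 1(b) gives [GL, Theorem 1.3(b)]. This includes the case $\sigma_+=\sigma_-$. For $\sigma_\pm=1$ and $a=\max(a_+,a_-)$, evaluating the maximum yields
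$$I(s)=\begin{cases}\frac{2\sqrt2}3s^{3/2}-as+\frac{a^3}6,&s\ge a^2/2,\\[2pt]\frac{4\sqrt2}3s^{3/2},&a<0\text{ and }0\le s\le a^2/2,\\[2pt]0,&\text{otherwise.}\end{cases}$$

The Legendre transform formula is stated in [GL] for all $\sigma_\pm$. However, $\max(g_+,g_-)$ can have a corner, and the formula can then fail. The following statement holds for all parameters.

**Corollary 5.** *For the data (5), put $I_\pm(s)=\max_{p\ge0}\{sp-p^3/24-g_\pm(p)\}$. Then for every real $s$,*
$$\lim_{t\to\infty}\frac1t\log\mathbb P\Big(\log Z^f(t,0)+\frac t{24}\ge st\Big)=-\min\{I_+(s),I_-(s)\}.$$

*Proof.* For nonnegative random variables $U,U'$ and $u>0$,
$$\max\{\mathbb P(U\ge u),\mathbb P(U'\ge u)\}\le\mathbb P(U+U'\ge u)\le\mathbb P(U\ge u/2)+\mathbb P(U'\ge u/2).\tag{9}$$
Write $e^{t/24}Z^f(t,0)=U_++U_-$, splitting the integral in (F1) at the origin.

For the data with parameters $(\sigma_+,a_+)$ on both sides, both halves have the law of $U_+$, by reflection. Since $g_+$ is $C^1$, Theorem 1(b) shows that their sum has rate function $I_+$. This function is finite and convex, hence continuous. So (9) gives $t^{-1}\log\mathbb P(U_+\ge e^{st})\to-I_+(s)$. The same argument applies to $U_-$. Applying (9) to $U_++U_-$ finishes the proof. ∎

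For example, take $(\sigma_+,a_+)=(1,0)$ and $(\sigma_-,a_-)=(0,1)$. For $s\ge\frac12$ the rate function is
$$\min\Big\{\tfrac{2\sqrt2}3s^{3/2},\ \tfrac{4\sqrt2}3\big(s-\tfrac12\big)^{3/2}\Big\}.$$
Its slope drops by a factor $2^{2/3}$ where the two branches cross. It is therefore not convex, and cannot be a Legendre transform. The same holds for small $\sigma_->0$, since $I_-$ converges pointwise as $\sigma_-\downarrow0$.

## References

[AJRS] T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *The Green's function of the parabolic Anderson model and the continuum directed polymer*, arXiv:2208.11255.

[ACQ] G. Amir, I. Corwin, J. Quastel, *Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions*, Comm. Pure Appl. Math. 64 (2011).

[BCCK] F. Baudoin, H. Chen, L. Chen, S. Kjærsgaard, *Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates*, arXiv:2610.20421.

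[BCL] Q. Berger, C. Chong, H. Lacoin, *The stochastic heat equation with multiplicative Lévy noise: existence, moments, and intermittency*, Comm. Math. Phys. 402 (2023).

[BG] L. Bertini, G. Giacomin, *Stochastic Burgers and KPZ equations from particle systems*, Comm. Math. Phys. 183 (1997).

[C] X. Chen, *Precise intermittency for the parabolic Anderson equation with an (1+1)-dimensional time-space white noise*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015).

[CD] L. Chen, R. Dalang, *Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions*, Ann. Probab. 43 (2015).

[CG] I. Corwin, P. Ghosal, *KPZ equation tails for general initial data*, Electron. J. Probab. 25 (2020).

[CGH] I. Corwin, P. Ghosal, A. Hammond, *KPZ equation correlations in time*, Ann. Probab. 49 (2021).

[DT] S. Das, L.-C. Tsai, *Fractional moments of the stochastic heat equation*, Ann. Inst. H. Poincaré Probab. Statist. 57 (2021).

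[EJS] E. Emrah, C. Janjigian, T. Seppäläinen, *Right-tail moderate deviations in the exponential last-passage percolation*, arXiv:2004.04285.

[GH] S. Ganguly, M. Hegde, *Sharp upper tail behavior of line ensembles via the tangent method*, arXiv:2208.08922.

[GL] P. Ghosal, Y. Lin, *Lyapunov exponents of the SHE under general initial data*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023); arXiv:2007.06505. Theorem numbers refer to the arXiv version.

[GQ] Y. Gu, J. Quastel, *Integration by parts and invariant measure for KPZ*, arXiv:2409.08465.

[GS] N. Georgiou, T. Seppäläinen, *Large deviation rate functions for the partition function in a log-gamma distributed random potential*, Ann. Probab. 41 (2013).

[J] C. Janjigian, *Large deviations of the free energy in the O'Connell–Yor polymer*, J. Stat. Phys. 160 (2015).

[LS1] B. Landon, P. Sosoe, *Upper tail bounds for stationary KPZ models*, arXiv:2208.01507.

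[LS2] B. Landon, P. Sosoe, *Tail estimates for the stationary stochastic six vertex model and ASEP*, arXiv:2308.16812.

[M] G. Moreno Flores, *On the (strict) positivity of solutions of the stochastic heat equation*, Ann. Probab. 42 (2014).

[R] E. Rains, *A mean identity for longest increasing subsequence problems*, arXiv:math/0004082.
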